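\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uh}{\widehat{\mathcal{U}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclotomic Factors from One Recurrence]{Cyclotomic Factors of Necklace Polynomials\\ from One Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde characterized the cyclotomic factors of the necklace polynomial $M_n(x)$ and of the shifted cyclotomic polynomial $\Phi_n(x)-1$ by two covering conditions on Dirichlet characters. We give a short proof of both criteria at once. The functions $z$ and $\log|1-z|$ satisfy the same distribution relation, with a parameter $t=0$ and $t=1$ respectively. This gives one product formula, from which both conditions can be read off. The exceptional primes $2$ and $3$ in the two criteria appear as $t+2$.
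\end{abstract}

\maketitle

\section{Introduction}

The \emph{necklace polynomial} and the \emph{cyclotomic polynomial} of index $n\geq 1$ are
\begin{equation}
\label{eqn defs}
    M_n(x) = \frac1n\sum_{a\mid n}\mu(n/a)x^a,
    \qquad
    \Phi_n(x) = \prod_{a\mid n}(x^a-1)^{\mu(n/a)}.
\end{equation}
Hyde \cite{Hyde} noticed that $M_n(x)$ and $\Phi_n(x)-1$ vanish at many roots of unity, often the same ones. For instance,
\begin{align*}
    M_{15}(x) &= \tfrac{1}{15}\,x(x^4-1)(x^{10}+x^6+x^2-1),\\
    \Phi_{15}(x)-1 &= x(x^4-1)(x^3-x^2+1).
\end{align*}
Write $\zeta_m := e^{2\pi i/m}$. Hyde's main theorem decides when $M_n(\zeta_m)=0$ and when $\Phi_n(\zeta_m)=1$. Its two halves are proved separately in \cite{Hyde}, and each needs a case analysis at the primes dividing both $m$ and $n$. In this paper we obtain both halves from a single calculation.

\subsection{Results}

Throughout, $p$ is a prime, $q>1$ is a prime power, and $v_p$ is the $p$-adic valuation. Let $\Uh_m$ be the character group of $\U_m := (\ZZ/(m))^\times$. A character $\chi\in\Uh_m$ factors through $\U_k$, where $k\mid m$, exactly when its conductor $c_\chi$ divides $k$. As in \cite{Hyde}, we evaluate $\chi$ on integers as the primitive character modulo $c_\chi$, so that $\chi(p)=0$ only if $p\mid c_\chi$. For an integer $a$, put
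\[
    \HH_a := \{\chi\in\Uh_m : \chi(a)=1\}.
\]

If $n_0$ is the product of the primes dividing $n$, then $nM_n(x)=n_0M_{n_0}(x^{n/n_0})$ and $\Phi_n(x)=\Phi_{n_0}(x^{n/n_0})$. We therefore fix $m\geq1$ and a \emph{squarefree} $n\geq 1$. Write
\[
    n=def,
\]
where $d$, $e$, $f$ are the products of the primes $p\mid n$ with $v_p(m)=0$, $v_p(m)=1$, $v_p(m)\geq2$, respectively. Finally, put
\[
    \E_p := \begin{cases}\{\chi\in\Uh_m : \chi(p)=-1\} & \text{if } p\mid e,\\ \emptyset & \text{if } p\nmid e.\end{cases}
\]

\begin{thm}[{Hyde \cite[Thm.~1.8]{Hyde}}]
\label{thm main}
Let $m$ and $n=def$ be as above.
\begin{enumerate}
\item Let $\Sigma_{f,m}$ consist of the $\chi\in\Uh_m$ such that, for every $p$,
\begin{align*}
    v_p(c_\chi) &= v_p(m) && \text{if } p\nmid f \text{ and } v_p(m)\geq2,\\
    v_p(c_\chi) &\geq v_p(m)-1 && \text{if } p\mid f \text{ and } v_p(m)\geq3.
\end{align*}
Then $M_n(\zeta_m)=0$ if and only if $\Sigma_{f,m}\subseteq \E_2\cup\bigcup_{p\mid d}\HH_p$.

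\item Suppose $m\nmid n$. Then $\Phi_n(\zeta_m)=1$ if and only if
\begin{enumerate}
    \item $\HH_{-1}\subseteq \E_3\cup\bigcup_{p\mid md/e}\HH_p$,
    \item $m\mid\varphi(n)$, and
    \item $\sum_{a\mid n}\lfloor a/m\rfloor\equiv\varphi(n)/m \bmod 2$.
\end{enumerate}
\end{enumerate}
\end{thm}

Apart from the basic properties of characters and the irreducibility of $\Phi_m(x)$, the proof uses two textbook facts about a \emph{primitive} character $\chi$ modulo $c$. The first is due to Gauss \cite[Lem.~4.8]{Wash}:
\begin{equation}
\label{eqn gauss}
    \tau(\chi):=\sum_{u\in\U_c}\chi(u)\zeta_c^u \quad\text{has absolute value } \sqrt c.
\end{equation}
The second is due to Dirichlet \cite[Thm.~4.9, Cor.~4.4]{Wash}: if $\chi\neq1$ and $\chi(-1)=1$, then
\begin{equation}
\label{eqn dirichlet}
    -\frac{\tau(\overline\chi)}{c}\sum_{u\in\U_c}\chi(u)\log|1-\zeta_c^u| = L(1,\overline\chi)\neq0.
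\end{equation}

\subsubsection{Necklace operators and a distribution relation}
Hyde's \emph{necklace operator} acts on a function $F$ on the roots of unity by
\[
    \varphi_nF(z) := \sum_{a\mid n}\mu(n/a)F(z^a).
\]
We apply it to
\[
    F_0(z):=z,\qquad F_1(z):=\log|1-z|,
\]
with the convention $F_1(1):=0$. By \eqref{eqn defs} we have $\varphi_nF_0(z)=nM_n(z)$, and $\varphi_nF_1(z)=\log|\Phi_n(z)|$ when $z^n\neq1$. The roots of $X^p-z$ sum to $0$, and its value at $X=1$ is $1-z$. These two facts say that, for $t\in\{0,1\}$,
\begin{equation}
\label{eqn dist}
    \sum_{y^p=z}F_t(y)=tF_t(z)\qquad(\text{with } z\neq1 \text{ if } t=1).
\end{equation}
We use \eqref{eqn dist} to factor every Fourier coefficient of $u\mapsto\varphi_nF_t(\zeta_m^u)$ on $\U_m$. Theorem \ref{thm main} then amounts to listing the factors that vanish.

\subsection{Related work}

Hyde's proof first finds the characters occurring in two Galois modules. One is generated by $\zeta_m$ and is treated with the normal basis theorem \cite[Prop.~3.1]{Hyde}, or alternatively with Gauss sums, following O'Desky \cite[Rmk.~3.2]{Hyde}. The other is generated by $\log|1-\zeta_m|$ and is treated with Bass's structure theorem for cyclotomic units \cite{Bass}; see \cite[Prop.~4.5]{Hyde}. Four further arguments then handle the primes dividing $e$ and the primes dividing $f$ in each module. Lemma \ref{lem level} and Theorem \ref{thm product} below take the place of these six steps. Our one deep input, \eqref{eqn dirichlet}, also underlies Bass's theorem, through the finite index of the cyclotomic units. We need neither that finite index nor the unit theorem.

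Hyde points out that part (2) is in substance equivalent to a result of Kurshan and Odlyzko \cite{KO}, whose work uses Gauss sums, Ramanujan sums and the non-vanishing of $L(1,\chi)$. For the content of \cite{KO} we rely on the accounts in \cite{Hyde} and \cite{BHM}. Doyle, Fili and Hyde \cite[Thm.~1.4]{DFH} characterize the stronger property that $x^m-1$ divides $M_n(x)$.

The ingredients of our proof are known. Lemma \ref{lem level} is the classical change of level for a distribution. For $t=0$ it evaluates imprimitive Gauss sums \cite[Thm.~9.10]{MV}. For $t=1$ it belongs to the work of Ramachandra \cite{Ram} and Ennola \cite{Ennola} on cyclotomic units (see \cite[Ch.~8]{Wash}), and its inductive step occurs in the proof of \cite[Thm.~4.7]{Hyde}. For distribution relations in general, see Milnor \cite{Milnor}. Our treatment of the primes dividing $d$ is that of Bzd\c{e}ga, Herrera-Poyatos and Moree \cite[Thm.~1]{BHM} and of Hyde. The phase computation \eqref{eqn phase} is Hyde's \cite[Lem.~4.1]{Hyde}. All of these steps are proved below.

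The argument closest to ours is that of Nguyen, Nguyen, Nguyen and Pham \cite[Lems.~3.1--3.2, Thm.~3.3]{Fekete} for a different family, the Fekete polynomials. They derive the corresponding recurrence for $z/(1-z)$ and use it to factor a M\"obius sum. They descend from level $m$, dividing by the multipliers of the recurrence, which in their case are never zero. For $F_0$ and $F_1$ the multipliers can vanish, and their zeros account for much of Theorem \ref{thm main}. Our contribution is to treat $F_0$ and $F_1$ together and to ascend from the lowest level that contributes. No multiplier is then inverted, and the primes dividing $e$ and $f$ are handled alike.

\subsection{Organization}
Section \ref{sec op} proves the product formula. Setting $t=0$ gives part (1) of Theorem \ref{thm main} in Section \ref{sec neck}, and setting $t=1$ gives part (2) in Section \ref{sec cyclo}. The remarks and examples are not needed for the proof.

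\section{Necklace operators}
\label{sec op}

Fix $t\in\{0,1\}$ and $\chi\in\Uh_m$, and write $c=c_\chi$. For $k\mid m$, define
\[
    A(k):=\frac1{\varphi(m)}\sum_{u\in\U_m}\chi(u)F_t(\zeta_k^u).
\]
Attach a multiplier to each prime power by
\[
    r(p):=\frac{t-\chi(p)}{p-1},\qquad r(p^j):=\frac tp\quad(j\geq2).
\]

\begin{lemma}
\label{lem level}
Let $k\mid m$, and assume $\chi\neq1$ if $t=1$. If $c\nmid k$, then $A(k)=0$. If $c\mid k$, then
\[
    A(k)=A(c)\prod_{q\mid k,\ q\nmid c}r(q).
\]
\end{lemma}

\begin{proof}
If $c\nmid k$, there is a $w\in\U_m$ with $w\equiv1\bmod k$ and $\chi(w)\neq1$. Replacing $u$ by $uw$ gives $A(k)=\chi(w)A(k)$, so $A(k)=0$.

If $c\mid k$, the summand depends only on $u \bmod k$, so $A(k)$ is also its average over $\U_k$. By induction it suffices to prove the recurrence
\[
    A(pk)=r\big(p^{v_p(pk)}\big)A(k)\qquad(c\mid k,\ pk\mid m).
\]
As $w$ runs over the lifts modulo $pk$ of $u\in\U_k$, the number $\zeta_{pk}^w$ runs over the $p$th roots of $\zeta_k^u$. If $t=1$, then $k\geq c>1$, so $\zeta_k^u\neq1$. Hence \eqref{eqn dist} gives
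\[
    t\,\varphi(k)A(k)=\sum_{\substack{w\bmod pk\\ \gcd(w,k)=1}}\chi(w)F_t(\zeta_{pk}^w).
\]
The units $w$ contribute $\varphi(pk)A(pk)$. If $p\mid k$, there are no other terms, and $\varphi(pk)=p\varphi(k)$. If $p\nmid k$, the other terms have $w=pu$ with $u\in\U_k$ and contribute $\chi(p)\varphi(k)A(k)$, and $\varphi(pk)=(p-1)\varphi(k)$. Solving for $A(pk)$ gives the recurrence.
\end{proof}

The Fourier coefficients we need are
\[
    B(\chi):=\frac1{\varphi(m)}\sum_{u\in\U_m}\chi(u)\,\varphi_nF_t(\zeta_m^u).
\]

\begin{thm}
\label{thm product}
Assume $d>1$ if $t=1$. Put $h:=\gcd(ef,m/c)$ and
\[
    C_t(\chi):=A(c)\prod_{q\mid m/(ef),\ q\nmid c}r(q).
\]
Then
\begin{equation}
\label{eqn product}
    B(\chi)=\pm\,\overline{\chi(d)}\,C_t(\chi)\prod_{p\mid d}\big(1-\chi(p)\big)\prod_{p\mid h}\big(1-r(p^{v_p(m)})\big).
\end{equation}
Consequently $\varphi_nF_t$ vanishes at every primitive $m$th root of unity if and only if
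\begin{equation}
\label{eqn cover}
    \{\chi\in\Uh_m : C_t(\chi)\neq0\}\subseteq\E_{t+2}\cup\bigcup_{p\mid d}\HH_p.
\end{equation}
\end{thm}

\begin{proof}
Write the divisors of $n$ as $ab$ with $a\mid d$ and $b\mid ef$. Here $a$ is a unit modulo $m$ and $b\mid m$, so the average of $\chi(u)F_t(\zeta_m^{abu})$ over $\U_m$ is $\overline{\chi(a)}A(m/b)$. Summing over $a$ and $b$,
\begin{equation}
\label{eqn coprime}
    B(\chi)=\overline{\chi(d)}\prod_{p\mid d}\big(1-\chi(p)\big)\cdot\sum_{b\mid ef}\mu(ef/b)A(m/b).
\end{equation}
If $t=1$ and $\chi=1$, then both sides of \eqref{eqn product} vanish because $d>1$.

Otherwise Lemma \ref{lem level} applies. Only the terms with $b\mid m/c$, that is $b\mid h$, survive. Their levels $m/b$ are the numbers $\ell s$ with $s\mid h$, where
\[
    \ell:=m/h=\operatorname{lcm}\big(m/(ef),\,c\big).
\]
The lemma gives $A(\ell)=C_t(\chi)$ and, since $h$ is squarefree, $A(\ell s)=A(\ell)\prod_{p\mid s}r(p^{v_p(m)})$. The sum in \eqref{eqn coprime} is therefore $\mu(ef/h)=\pm1$ times
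\[
    \sum_{s\mid h}\mu(s)A(\ell s)=C_t(\chi)\prod_{p\mid h}\big(1-r(p^{v_p(m)})\big).
\]
This proves \eqref{eqn product}.

Since $t/p\neq1$, a factor of this last product can vanish only if $v_p(m)=1$. The primes $p\mid h$ with $v_p(m)=1$ are exactly the primes $p\mid e$ with $\chi(p)\neq0$. For these, $r(p)=1$ says that the root of unity $\chi(p)$ equals the integer $t+1-p\leq0$, that is, $\chi(p)=-1$ and $p=t+2$. So the last product vanishes exactly when $\chi\in\E_{t+2}$. A function on $\U_m$ is zero if and only if all its Fourier coefficients are zero, which gives \eqref{eqn cover}.
\end{proof}

\begin{remark}
Identity \eqref{eqn coprime} with $e=f=1$ holds for any function $F$ in place of $F_t$ and any $d$ coprime to $m$, squarefree or not. So if the $\HH_p$ with $p\mid d$ cover $\Uh_m$, then $\varphi_dF(\zeta_m)=0$ for every $F$. Taking $F(z)=z^j$ gives $M_d(\zeta_m^j)=0$. For $m\nmid j$, taking $F(z)$ to be any logarithm of $z^j-1$ on the primitive $m$th roots of unity gives $\Phi_d(\zeta_m^j)=1$. This is Hyde's sufficient condition \cite[Thm.~1.1]{Hyde}, with essentially his proof.
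\end{remark}

\section{Cyclotomic factors of \texorpdfstring{$M_n(x)$}{Mn(x)}}
\label{sec neck}

\begin{proof}[Proof of Theorem \ref{thm main}(1)]
Take $t=0$. By Galois conjugation, $M_n(\zeta_m)=0$ if and only if $\varphi_nF_0=nM_n$ vanishes at every primitive $m$th root of unity. By Theorem \ref{thm product}, it remains to check that $C_0(\chi)\neq0$ exactly when $\chi\in\Sigma_{f,m}$.

We have $A(c)=\tau(\chi)/\varphi(c)\neq0$ by \eqref{eqn gauss}. Also $r(p)\neq0$ for $p\nmid c$, while $r(p^j)=0$ for $j\geq2$. Hence $C_0(\chi)\neq0$ if and only if
\[
    v_p(c)\geq v_p\big(m/(ef)\big)\quad\text{whenever}\quad v_p\big(m/(ef)\big)\geq2.
\]
This concerns only primes with $v_p(m)\geq2$, and for these $v_p(m/(ef))=v_p(m)-v_p(f)$. The cases $p\nmid f$ and $p\mid f$ are the two conditions defining $\Sigma_{f,m}$.
\end{proof}

\begin{example}
Let $n=2$ and $m=4$, so that $f=2$, and let $\chi=1$. Then $A(1)=1$, $r(2)=-1$ and $r(4)=0$, so $A(2)=-1$ and $A(4)=0$. Thus $B(\chi)=A(2)-A(4)=-1$ is not a multiple of $A(m)$. This is why the proof of Theorem \ref{thm product} starts from level $\ell$, here $2$, and not from level $m$.
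\end{example}

\section{Cyclotomic factors of \texorpdfstring{$\Phi_n(x)-1$}{Phin(x) - 1}}
\label{sec cyclo}

\begin{proof}[Proof of Theorem \ref{thm main}(2)]
If $n=1$, then $m>1$, so (b) fails; also $\Phi_1(\zeta_m)=\zeta_m-1\neq1$. Let $n>1$. For $a\mid n$ we have
\[
    \zeta_m^a-1=2i\,e^{\pi ia/m}\sin(\pi a/m),
\]
and the sine is nonzero with sign $(-1)^{\lfloor a/m\rfloor}$. Since $\sum_{a\mid n}\mu(n/a)=0$ and $\sum_{a\mid n}\mu(n/a)a=\varphi(n)$, substitution in \eqref{eqn defs} gives
\begin{equation}
\label{eqn phase}
    \frac{\Phi_n(\zeta_m)}{|\Phi_n(\zeta_m)|}=e^{\pi i\varphi(n)/m}\,(-1)^{\sum_{a\mid n}\lfloor a/m\rfloor}.
\end{equation}
So (b) and (c) together say that $\Phi_n(\zeta_m)$ is a positive real number, and we may assume that they hold. Then $ef\leq m\leq\varphi(n)<n$, so $d>1$.

Take $t=1$. If $\Phi_n(\zeta_m)=1$, then by Galois conjugation $\varphi_nF_1=\log|\Phi_n|$ vanishes at every primitive $m$th root of unity. The converse holds because $\Phi_n(\zeta_m)>0$. By Theorem \ref{thm product}, it remains to check that \eqref{eqn cover} is equivalent to (a).

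The trivial character lies on the right side of both inclusions, as $d>1$. An odd character lies on the left side of neither, as $F_1(z^{-1})=F_1(z)$ forces $A(c)=0$. If $\chi$ is even and nontrivial, then $A(c)\neq0$ by \eqref{eqn dirichlet}. Moreover $r(q)=0$ exactly when $q$ is a prime with $\chi(q)=1$, and such a prime does not divide $c$. Hence $C_1(\chi)=0$ if and only if $\chi\in\HH_p$ for some $p\mid m/(ef)$. Since $f^2\mid m/e$, these are the primes dividing $m/e$. Thus \eqref{eqn cover} is equivalent to (a).
\end{proof}

\begin{example}
Let $m=24$ and $n=627=3\cdot11\cdot19$, so that $e=3$. The nontrivial even characters are the quadratic characters of discriminants $8$, $12$ and $24$. They lie in $\E_3$, $\HH_{11}$ and $\HH_{19}$ respectively, and the first lies in no other set on the right of (a). Also $\varphi(n)/m=15$ and $\sum_{a\mid n}\lfloor a/24\rfloor=37$. Hence $\Phi_{627}(\zeta_{24})=1$.
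\end{example}

\begin{remark}
The hypothesis $d>1$ in Theorem \ref{thm product} cannot be dropped. For $n=3$ and $m=6$, condition (a) holds but $|\Phi_3(\zeta_6)|=2$. In Theorem \ref{thm main} such cases are excluded by (b).
\end{remark}

\begin{remark}
The argument also settles the case $m\mid n$, which Theorem \ref{thm main}(2) leaves out. Here $n=dm$, and we may assume $d>1$ since $\Phi_m(\zeta_m)=0$. The factors of $\Phi_n(x)$ in \eqref{eqn defs} with $m\mid a$ multiply to $\Phi_d(x^m)$, so
\[
    \log|\Phi_n(\zeta_m^u)|=\varphi_nF_1(\zeta_m^u)+\log\Phi_d(1)\qquad(u\in\U_m).
\]
Formula \eqref{eqn phase} still holds: replace $1/m$ by a real $\theta$ in its proof, and let $\theta$ decrease to $1/m$. If $d$ is composite, then $\Phi_d(1)=1$ and the criterion (a)--(c) holds with the same proof. If $d$ is prime, then the right side above has average $B(1)+\log d=\log d$ over $\U_m$, so $\Phi_n(\zeta_m)\neq1$. The values in this last case are the main subject of \cite{KO}.
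\end{remark}

\end{document}
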